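\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\td}{td}

\title{Zero in the spectrum on Galois coverings of K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L^2$ Hodge theory, zero-in-the-spectrum question, Galois coverings, K\"ahler threefolds, amenable groups, spectral gap}
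\subjclass[2020]{58J50, 32Q15, 32J27}

\begin{document}

\begin{abstract}
We show that zero belongs to the spectrum of the Hodge Laplacian on every Galois covering of a compact K\"ahler threefold. This answers the zero-in-the-spectrum question for K\"ahler manifolds of real dimension six, where the Riemannian question has a negative answer. Zero is even an eigenvalue, unless the deck group has an infinite amenable normal subgroup. The same conclusions hold in any dimension for manifolds fibred over a base of dimension at most two, when the fundamental group of the general fibre has amenable image in the deck group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A complete Riemannian manifold $M$ is called \emph{$L^2$-acyclic} if its $L^2$ de Rham complex
\[
0\longrightarrow L^2\Lambda^0\overset{d}{\longrightarrow}L^2\Lambda^1\longrightarrow\dots\overset{d}{\longrightarrow}L^2\Lambda^{\dim M}\longrightarrow0
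\]
is exact. Equivalently, the Hodge Laplacian $\Delta_d$ has a bounded inverse in every degree. The \emph{zero-in-the-spectrum question} asks whether this can happen, in particular when $M$ is the universal covering of a closed manifold. It goes back to Gromov \cite{G86}, who expected that it never happens for aspherical manifolds, and it was studied in general by Lott \cite{Lo}; see also \cite[Chapter 12]{Lu}.

Farber and Weinberger \cite{FW} constructed closed manifolds of every real dimension at least six with $L^2$-acyclic universal covering, and further examples were given in \cite{HRS}. On the other hand, Lott \cite{Lo} showed that the universal covering of a compact complex surface is never $L^2$-acyclic. Complex dimension three is therefore the first in which one can ask whether a K\"ahler metric rules out the known counterexamples. The purpose of this paper is to prove that it rules out all counterexamples, for every Galois covering.

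Recall that, for a Galois covering $M\to X$ of a compact K\"ahler manifold, the $L^2$ index theorem of Atiyah \cite{Ati} produces a non-zero $L^2$ harmonic form as soon as one of the numbers $\chi(X,\Omega^p_X)$ is non-zero. At the other extreme, zero is in the spectrum on functions when the deck group is amenable \cite{Bro}. The difficulty lies between these two cases. For instance, if $C$ is a curve of genus two and $E$ is an elliptic curve, the universal covering of $C\times E$ has no $L^2$ harmonic forms and has a spectral gap on functions, so that zero is reached only through continuous spectrum in positive degree. One must also allow for multiple and singular fibres, and for deck groups which are not known to be linear, residually finite or exact.

Our main result is the following.

\begin{theorem}[Section \ref{sec threefolds}]\label{thm main}
Let $M\to X$ be a Galois $\Gamma$-covering of a compact K\"ahler manifold of complex dimension at most three.
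\begin{itemize}
\item Zero belongs to the spectrum of $\Delta_d$ on $M$.
\item If $\Gamma$ has no infinite amenable normal subgroup, then $M$ carries a non-zero $L^2$ harmonic form.
\item If $X$ is a threefold of general type, then $M$ carries a non-zero $L^2$ harmonic form, whatever $\Gamma$ is.
\end{itemize}
\end{theorem}

The second point goes in the opposite direction to the theorem of Cheeger and Gromov \cite{CG}, by which an infinite amenable normal subgroup forces the $L^2$ Betti numbers of a group to vanish.

For threefolds which are not of general type, we deduce Theorem \ref{thm main} from a statement which is valid in every dimension and uses only the first row of the Dolbeault complex.

\begin{theorem}[Section \ref{sec fibrations}]\label{thm fibration}
Let $M\to X$ be a Galois $\Gamma$-covering of a compact K\"ahler manifold. Suppose that there is a meromorphic fibration $X\dashrightarrow B$, with $\dim B\le2$, such that the fundamental group of its general fibre has amenable image in $\Gamma$.
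\begin{itemize}
\item Zero belongs to the spectrum of $\Delta_\delbar$ on the $(0,q)$-forms of $M$, for some $q$.
\item If $\Gamma$ has no infinite amenable normal subgroup, then $M$ carries a non-zero $L^2$ holomorphic $q$-form, for some $q$.
\end{itemize}
\end{theorem}

The analytic tool behind both results is Theorem \ref{thm ascent}. It lifts zero in the spectrum, preserving the bidegree, along any equivariant holomorphic surjection from a K\"ahler manifold, provided that the corresponding homomorphism of groups has amenable kernel. The map need not be proper or submersive, and the actions need not be free. The proof combines two classical devices: multiplication by a power of the K\"ahler form, as in the comparison theorem of Wells \cite{We}, and F\o lner cut-off functions, as in \cite{Bro}.

The geometric input is quoted from classification theory. The base of Theorem \ref{thm fibration} is built by a variant of the $\Gamma$-reduction of Campana and Koll\'ar \cite{C94,Ko}. Our treatment of orbifold surfaces follows the use of the minimal model program and of orbifold K\"ahler metrics by Campana and Claudon \cite{CC}. For threefolds we rely on their abelianity theorem and on the results of Mori and Miyaoka \cite{Mo,Mi}.

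Among earlier positive results we mention the non-vanishing theorem of Gromov for K\"ahler hyperbolic manifolds \cite{G91}, and the results obtained through higher index theory \cite{Lo,Yu}. The latter need both a hypothesis on the group and a condition such as asphericity, and neither is assumed here. We do not settle the question for all K\"ahler manifolds of complex dimension four or more.

The material is arranged as follows. Section \ref{sec hilbert} gives a criterion for zero to lie in the spectrum, and Section \ref{sec actions} proves its converse for cocompact actions. Section \ref{sec lifting} contains the lifting theorem. Section \ref{sec surfaces} deals with group actions on surfaces. The main results are proved in Sections \ref{sec fibrations} and \ref{sec threefolds}, and Section \ref{sec questions} describes what is left open.

\section{Zero in the spectrum of the Dolbeault Hilbert complex}\label{sec hilbert}
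All manifolds are connected and all dimensions are complex. Let $M$ be a complete Hermitian manifold of dimension $n$. By completeness, smooth compactly supported forms are dense, for the graph norm, in the maximal domain $\D(\delbar)$ of $\delbar$ \cite{AV}. In particular, Stokes' formula
\begin{equation}\label{eq stokes}
\int_M\delbar a\wedge v=\pm\int_M a\wedge\delbar v
\end{equation}
holds for $a,v\in\D(\delbar)$ of bidegrees $(p,q-1)$ and $(n-p,n-q)$. The Laplacian $\Delta_\delbar=\delbar\delbar^*+\delbar^*\delbar$ is self-adjoint, and we set
\begin{align*}
Z(M)&:=\{(p,q)\,|\,0\text{ is in the spectrum of }\Delta_\delbar\text{ on }L^2\Lambda^{p,q}\},\\
Z_0(M)&:=\{(p,q)\,|\,\ker\Delta_\delbar\cap L^2\Lambda^{p,q}\ne\{0\}\}\subseteq Z(M).
\end{align*}
By the general theory of Hilbert complexes \cite{BL}, the complex $(L^2\Lambda^{p,\bullet},\delbar)$ is exact if and only if $Z(M)$ contains no pair $(p,q)$ with this value of $p$. If $M$ is K\"ahler, then $\Delta_d=2\Delta_\delbar$, so that $M$ is $L^2$-acyclic if and only if $Z(M)$ is empty.

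Harmonic forms behave badly under pullback. We therefore detect $Z(M)$ by a condition which involves only $\delbar$ and the wedge product.

\begin{lemma}\label{lemma criterion}
Let $u_j,v_j\in\D(\delbar)$ be sequences of forms of bidegrees $(p,q)$ and $(n-p,n-q)$, bounded in $L^2$.
\begin{enumerate}[label=\upshape{\alph*)}]
\item If $\|\delbar u_j\|+\|\delbar v_j\|\to0$ and $\int_Mu_j\wedge v_j$ does not tend to $0$, then $(p,q)\in Z(M)$.
\item If $\delbar u_j=0$, $\delbar v_j=0$ and $\int_Mu_j\wedge v_j\neq0$ for some $j$, then $(p,q)\in Z_0(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\Delta_\delbar\ge c>0$ on $L^2\Lambda^{p,q}$. Given $u\in\D(\delbar)$, put $w=\Delta_\delbar^{-1}u$, $a=\delbar^*w$ and $b=\delbar^*\delbar w$. Then $u=\delbar a+b$ is an orthogonal decomposition, and
\[
\|a\|^2+\|\delbar w\|^2=\la u,w\ra\le c^{-1}\|u\|^2,\qquad
\|b\|^2=\la \delbar u,\delbar w\ra\le c^{-1/2}\|\delbar u\|\,\|u\|.
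\]
By \eqref{eq stokes},
\[
\Big|\int_Mu\wedge v\Big|\le c^{-1/2}\|u\|\,\|\delbar v\|+c^{-1/4}\|\delbar u\|^{1/2}\|u\|^{1/2}\|v\|,
\]
which proves a). If $(p,q)\notin Z_0(M)$, every $\delbar$-closed $L^2$ form of bidegree $(p,q)$ lies in $\overline{\im\delbar}$. By \eqref{eq stokes} it pairs to zero with every $\delbar$-closed $L^2$ form, which proves b).
\end{proof}

\section{Proper cocompact actions}\label{sec actions}
Let $Q$ be a discrete group. A \emph{$Q$-manifold} is a complex manifold $N$ with a proper and cocompact holomorphic action of $Q$, endowed with an invariant Hermitian metric. Such a metric always exists and is complete. We allow the action to have fixed points, and we allow $N$ to be a point when $Q$ is trivial. A Galois $\Gamma$-covering of a compact Hermitian manifold is a $\Gamma$-manifold on which the action is free.

Fix a compact set $K\subseteq N$ with $QK=N$. For a continuous form or tensor $u$, we define
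\[
\|u\|_K^2:=\sum_{\gamma\in Q}\sup_{\gamma K}|u|^2.
\]
Clearly $\|u\|\le C\|u\|_K$. In the other direction, apply the interior elliptic estimate and the Sobolev embedding on the translates of a relatively compact neighbourhood of $K$. The constants are the same on all translates, and the translates have bounded overlap by properness. Hence, for $r$ large enough,
\begin{equation}\label{eq elliptic}
\|u\|_K\le C\sum_{i=0}^r\|\Delta_\delbar^iu\|.
\end{equation}
This gives a strong converse to Lemma \ref{lemma criterion}.

\begin{lemma}\label{lemma converse}
Let $N$ be a $Q$-manifold of dimension $m$.
\begin{enumerate}[label=\upshape{\alph*)}]
\item If $(p,q)\in Z(N)$, there are smooth compactly supported forms $u_j,v_j$, of bidegrees $(p,q)$ and $(m-p,m-q)$, such that
\[
\|u_j\|_K+\|v_j\|_K\le C,\qquad \|\delbar u_j\|_K+\|\delbar v_j\|_K\to0,\qquad \int_Nu_j\wedge v_j\to1.
\]
\item If $(p,q)\in Z_0(N)$, there are smooth $\delbar$-closed forms $u,v$ of these bidegrees, such that $\|u\|_K+\|v\|_K<\infty$ and $\int_Nu\wedge v=1$.
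\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_j$ be a $(p,q)$-form of norm one in the spectral subspace of $\Delta_\delbar$ corresponding to $[0,1/j]$. It is smooth by elliptic regularity. The forms $\delbar a_j$ and $\delbar^*a_j$ lie in the spectral subspaces for the same interval and have norm at most $j^{-1/2}$. By \eqref{eq elliptic},
\[
\|a_j\|_K\le C,\qquad \|\delbar a_j\|_K+\|\delbar^*a_j\|_K\le Cj^{-1/2}.
\]
Set $b_j=*\overline{a_j}$, where $*$ is the $\C$-linear Hodge operator. Then $|b_j|=|a_j|$, $|\delbar b_j|=|\delbar^*a_j|$ and $\int_Na_j\wedge b_j=1$.

By completeness there is a compactly supported smooth function $0\le\chi_j\le1$, with $|d\chi_j|\le1/j$, which equals $1$ on a compact set so large that $\int_N\chi_j^2|a_j|^2\ge1-1/j$. The forms $u_j=\chi_ja_j$ and $v_j=\chi_jb_j$ satisfy a). For b), take $u$ harmonic of norm one and $v=*\overline u$.
\end{proof}

If the action is effective, the quotient $N/Q$ is a compact complex orbifold. We denote by $\td(N/Q)$ the integral over this orbifold of the Todd form of an invariant metric. In dimensions $1,2,3$ it equals respectively
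\[
\frac{c_1}{2},\qquad\frac{c_1^2+c_2}{12},\qquad\frac{c_1c_2}{24},
\]
where the Chern numbers are the orbifold ones. We will use the $L^2$ index theorem in the following form.

\begin{theorem}[\cite{Ati,Wa}]\label{thm index}
Let $N$ be a $Q$-manifold on which $Q$ acts effectively. The alternating sum of the von Neumann dimensions of the spaces of $L^2$ harmonic $(0,q)$-forms equals $\td(N/Q)$. In particular, if $\td(N/Q)\ne0$, then $(0,q)\in Z_0(N)$ for some $q$.
\end{theorem}

We also need to know that the first row of the Dolbeault complex is insensitive to modifications.

\begin{proposition}\label{prop modification}
Let $\mu:X'\to X$ be a modification between compact K\"ahler manifolds. Let $M\to X$ be a Galois $\Gamma$-covering, and let $M'\to X'$ be its pullback.
\begin{enumerate}[label=\upshape{\alph*)}]
\item If $Z(M')$ contains a pair $(0,q)$, then $Z(M)$ contains a pair $(0,q')$.
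\item If $(0,q)\in Z_0(M')$, then $M$ carries a non-zero $L^2$ holomorphic $q$-form.
\end{enumerate}
\end{proposition}
\begin{proof}
Campana and Demailly \cite{CD} (see also \cite{Ey}) attach to a coherent sheaf $\mathcal F$ on $X$ cohomology groups $H^q_{(2)}(M,\mathcal F)$. For locally free $\mathcal F$ these are the unreduced $L^2$ Dolbeault cohomology groups, and there is a Leray spectral sequence
\[
H^k_{(2)}(M,R^l\mu_*\OO_{X'})\Longrightarrow H^{k+l}_{(2)}(M',\OO_{X'}).
\]
Since $\mu_*\OO_{X'}=\OO_X$ and $R^l\mu_*\OO_{X'}=0$ for $l>0$, the complex $L^2\Lambda^{0,\bullet}$ is exact on $M'$ if and only if it is exact on $M$. This proves a).

On a complete K\"ahler manifold, the conjugate of an $L^2$ harmonic $(0,q)$-form is holomorphic. A holomorphic form on $M'$ descends to $M$ by Hartogs' theorem. For a $(q,0)$-form $\alpha$, the density $i^{q^2}\alpha\wedge\overline\alpha\wedge\omega^{n-q}$ of the $L^2$ norm is increasing in the K\"ahler form $\omega$. As $\mu^*\omega_X\le C\omega_{X'}$, the descended form is square integrable.
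\end{proof}

\section{Lifting along amenable fibres}\label{sec lifting}

\begin{theorem}\label{thm ascent}
Let $M$ be a $\Gamma$-manifold whose metric is K\"ahler, let $\Lambda$ be an amenable normal subgroup of $\Gamma$, and let $N$ be a $Q$-manifold, where $Q=\Gamma/\Lambda$. If there is a surjective equivariant holomorphic map $f:M\to N$, then
\[
Z(N)\subseteq Z(M).
\]
If $\Lambda$ is finite, then also $Z_0(N)\subseteq Z_0(M)$.
\end{theorem}
\begin{proof}
Let $\omega$ be the K\"ahler form of $M$, and put $e=\dim M-\dim N$. We divide the proof into three steps.

\smallskip
Step 1): integration along the fibres, modulo $\Lambda$.

Choose a smooth compactly supported function $c\ge0$ on $M$ with $\sum_{\gamma\in\Gamma}c(\gamma^{-1}x)=1$, and a set $R\subseteq\Gamma$ of representatives of the cosets of $\Lambda$. For $\lambda\in\Lambda$, define
\[
\psi(x):=\sum_{r\in R}c(r^{-1}x),\qquad\psi_\lambda(x):=\psi(\lambda^{-1}x).
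\]
The functions $\psi_\lambda$ form a locally finite partition of unity. Since $Q$ acts properly on $N$, the restriction of $f$ to $\supp\psi$ is proper. The compact set $K=f(\supp c)$ satisfies $QK=N$. As $df$ is bounded on $\supp c$ and $f$ is equivariant, every continuous form $a$ on $N$ satisfies
\begin{equation}\label{eq pullback}
\int_M\psi\,|f^*a|^2\le C\|a\|_K^2.
\end{equation}

We claim that there is a constant $\kappa>0$ such that
\begin{equation}\label{eq degree}
\int_M\psi\,f^*a\wedge\omega^e=\kappa\int_Na
\end{equation}
for all smooth compactly supported forms $a$ of top degree. Indeed, suppose that $a=db$ with $b$ compactly supported. The form $\beta=f^*b\wedge\omega^e$ is $\Lambda$-invariant, and $d\beta=f^*a\wedge\omega^e$ because $\omega$ is closed. Therefore
\[
\int_M\psi\,d\beta=-\sum_{\lambda}\int_M\psi_\lambda\,d\psi\wedge\beta
=-\sum_\lambda\int_M\psi\,d\psi_{\lambda^{-1}}\wedge\beta=0,
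\]
where only finitely many terms are non-zero. Thus the left hand side of \eqref{eq degree} depends only on the class of $a$ in the one-dimensional space $H_c^{2\dim N}(N,\C)$. This gives \eqref{eq degree} for some $\kappa$.

To see that $\kappa>0$, choose a point $x$ at which $f$ is a submersion and $\psi(x)>0$. Such a point exists, since $f$ is a submersion on a dense open set. If $a\ge0$ is positive at $f(x)$, the integrand on the left of \eqref{eq degree} is non-negative, and positive at $x$.

\smallskip
Step 2): cut-off functions along the fibres.

Fix a non-empty compact set $L\subseteq N$ and put $W=\supp\psi\cap f^{-1}(L)$, which is compact. The set
\[
A:=\{\lambda\in\Lambda\,|\,\supp\psi_\lambda\cap W\ne\emptyset\}
\]
is finite and contains the identity. For a finite non-empty set $F\subseteq\Lambda$, define
\[
\eta_F:=|F|^{-1/2}\sum_{\lambda\in F}\psi_\lambda.
\]
Let $x\in W$ and $\nu\in\Lambda$. Near $\nu x$, the function $\eta_F$ equals $|F|^{-1/2}$ if $\nu A\subseteq F$, and it vanishes if $\nu A\cap F=\emptyset$. For the remaining elements $\nu$, both $\eta_F(\nu x)$ and $|d\eta_F|(\nu x)$ are at most $C_L|F|^{-1/2}$.

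Since $\Lambda$ is amenable, we can let $F$ run through a F\o lner sequence. The number of remaining elements is then $o(|F|)$, and the number of $\nu$ with $\nu A\subseteq F$ is $|F|-o(|F|)$. Hence
\[
\sum_{\nu\in\Lambda}\eta_F(\nu x)^2\to1,\qquad\sum_{\nu\in\Lambda}|d\eta_F|^2(\nu x)\to0,
\]
uniformly on $W$. Unfolding with the partition of unity $\{\psi_\nu\}$, we obtain
\begin{equation}\label{eq folner}
\int_M\eta_F^2\,\theta\to\int_M\psi\,\theta,\qquad\int_M|d\eta_F|^2\,\theta\to0
\end{equation}
for every continuous $\Lambda$-invariant form $\theta$ of top degree supported in $f^{-1}(L)$.

\smallskip
Step 3): conclusion.

Let $(p,q)\in Z(N)$ and take $u_j,v_j$ as in Lemma \ref{lemma converse} a). The forms
\[
U_j:=\eta_{F_j}f^*u_j,\qquad V_j:=\eta_{F_j}f^*v_j\wedge\omega^e
\]
are smooth and compactly supported, and they have complementary bidegrees. For each $j$ we apply Step 2 to a compact set $L$ containing the supports of $u_j$ and $v_j$, and we choose $F_j$ far enough along the F\o lner sequence. By \eqref{eq pullback} and \eqref{eq folner},
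\[
\|U_j\|^2\le C\|u_j\|_K^2+\frac1j,\qquad\|\delbar U_j\|^2\le C\|\delbar u_j\|_K^2+\frac1j,
\]
where $C$ does not depend on $j$. The same estimates hold for $V_j$ and $v_j$, since $\omega$ is closed and bounded. By \eqref{eq degree} and \eqref{eq folner}, we can also arrange that $\int_MU_j\wedge V_j\to\kappa$. Lemma \ref{lemma criterion} a) now gives $(p,q)\in Z(M)$.

Finally, suppose that $\Lambda$ is finite and $(p,q)\in Z_0(N)$, and take $u,v$ as in Lemma \ref{lemma converse} b). We have $\int_M\theta=|\Lambda|\int_M\psi\,\theta$ for invariant $\theta$. So, by \eqref{eq pullback}, the $\delbar$-closed forms $f^*u$ and $f^*v\wedge\omega^e$ are square integrable. By \eqref{eq degree} and dominated convergence, their pairing is $|\Lambda|\kappa\ne0$. We conclude by Lemma \ref{lemma criterion} b).
\end{proof}

\section{Cocompact actions on complex surfaces}\label{sec surfaces}
Let $N$ be a $Q$-manifold of dimension two on which $Q$ acts effectively. The quotient $S=N/Q$ is a normal compact surface with quotient singularities. If $\pi:N\to S$ is the projection, then
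\[
K_N=\pi^*(K_S+D),\qquad D=\sum_i\Big(1-\frac1{m_i}\Big)D_i,
\]
where $m_i$ is the ramification order along the curve $D_i$. The pair $(S,D)$ is klt, and the orbifold Chern number $c_1^2$ equals $(K_S+D)^2$.

We will use the following known results.
\begin{enumerate}[label=(S\arabic*)]
\item A normal compact surface with quotient singularities and algebraic dimension two is projective \cite{Bre}.
\item For a projective klt surface pair, finitely many contractions of curves $C$ with $C^2<0$ and $(K_S+D)\cdot C<0$ lead to a klt pair which either is a Mori fibre space or has $K_S+D$ nef \cite{KM}. In the latter case $K_S+D$ is semiample \cite{Fu}.
\item A klt surface pair with coefficients of the form $1-1/m$ is locally the quotient of a ball of $\C^2$ by a finite linear group, together with its branch divisor (see \cite{KNS,CC}).
\item If $(S,D)$ is projective and $K_S+D$ is nef and big, the orbifold Chern numbers satisfy $c_1^2\le3c_2$ \cite{KNS,La}.
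\item If $(S,D)$ is projective and $-(K_S+D)$ is ample or numerically trivial, the orbifold $(S,D)$ has a K\"ahler metric of non-negative Ricci curvature. This is the orbifold version of Yau's theorem, see \cite{C04b,CC}.
\item The smooth locus of a normal K3 surface has virtually abelian fundamental group \cite{C04b}.
\end{enumerate}
For smooth K\"ahler surfaces of algebraic dimension less than two we refer to \cite{BHPV}.

First we check that the contractions in (S2) do not create singularities upstairs.

\begin{lemma}\label{lemma blow down}
Let $S$ be projective and let $\sigma:S\to S'$ be one of the contractions in \textup{(S2)}, with exceptional curve $C$. Then $\pi^{-1}(C)$ is a disjoint union of $(-1)$-curves. Blowing them down gives a $Q$-manifold $N'$ with effective action, quotient $S'$ and branch divisor $\sigma_*D$.
\end{lemma}
\begin{proof}
By (S3), the point $s=\sigma(C)$ has a neighbourhood $U=\mathbb B/G$, where $\mathbb B$ is a ball, $G$ is finite, and the branch divisor is $\sigma_*D$. Take $U$ small. Over $U\setminus\{s\}$, the maps $\sigma\circ\pi$ and $\mathbb B\to U$ are then branched along the same smooth curves with the same orders. Their normalised fibre product is thus an unramified covering of the simply connected manifold $\mathbb B\setminus\{0\}$.

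It follows that each connected component of $(\sigma\circ\pi)^{-1}(U\setminus\{s\})$ is finite over $U\setminus\{s\}$. Hence each connected component $W$ of $(\sigma\circ\pi)^{-1}(U)$ has finite stabiliser and is proper over $U$.

The curve $W\cap\pi^{-1}(C)$ is therefore compact. It is contracted by the generically finite proper map $W\to U$, so its intersection matrix is negative definite. Each irreducible component $E$ satisfies $K_N\cdot E<0$ by the projection formula, and so is a $(-1)$-curve. If two distinct components $E,E'$ met, we would have $(E+E')^2\ge0$, a contradiction.

The blow-down $N\to N'$ is proper and equivariant, so that $Q$ acts properly and cocompactly on $N'$. The quotient is the normal surface obtained from $S$ by contracting $C$.
\end{proof}

\begin{proposition}\label{prop surfaces}
Assume that $S$ is bimeromorphic to a K\"ahler surface. After replacing $N$ by an equivariant blow-down, one of the following holds:
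\begin{enumerate}[label=\upshape{\alph*)}]
\item $\td(N/Q)>0$;
\item $Q$ is amenable;
\item there is a holomorphic map $h$ with connected fibres from $S$ onto a curve such that, for a general fibre $G$, the connected components of $\pi^{-1}(G)$ have virtually abelian stabilisers in $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Observe first that c) holds whenever $S$ has a fibration over a curve whose general fibre $G$ satisfies $(K_S+D)\cdot G\le0$. Indeed, $G$ avoids the singular points of $S$ and of $\supp D$, and it meets $D$ transversally. The stabiliser of a component of $\pi^{-1}(G)$ is thus a quotient of the fundamental group of the orbifold curve $(G,D|_G)$. This orbifold has non-negative Euler characteristic, so its fundamental group is virtually abelian.

We now distinguish cases according to the algebraic dimension $a(S)$.

Let $a(S)=2$. By (S1), (S2) and Lemma \ref{lemma blow down}, we may assume that $(S,D)$ is a Mori fibre space or that $K_S+D$ is semiample.
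\begin{itemize}
\item If $K_S+D$ is nef and big, then $c_1^2>0$, and $c_2>0$ by (S4). This gives a).
\item If $(S,D)$ is a Mori fibre space over a curve, or if $K_S+D$ is semiample of Iitaka dimension one, the observation above gives c).
\item Otherwise $-(K_S+D)$ is ample or numerically trivial. By (S5), $N$ has an invariant metric of non-negative Ricci curvature. By Bishop's inequality, $N$ has polynomial volume growth. The finitely generated group $Q$ then has polynomial growth, which gives b).
\end{itemize}

Let $a(S)=1$. A resolution of $S$ has a holomorphic elliptic fibration over a curve, and all its curves lie in fibres. The fibration descends to $S$, and its general fibre is a torus disjoint from $D$. The observation gives c).

Let $a(S)=0$. The minimal model $S_0$ of a resolution of $S$ is either a torus without curves, or a K3 surface whose finitely many curves form a configuration of type ADE. After removing all the curves and finitely many points from $S$ and from $S_0$, we obtain a common open set $U$ over which $\pi$ is a connected unramified Galois $Q$-covering. The group $\pi_1(U)$ is abelian in the torus case, and virtually abelian in the K3 case by (S6). As $Q$ is a quotient of $\pi_1(U)$, we obtain b).
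\end{proof}

\section{Fibrations over curves and surfaces}\label{sec fibrations}
Let $M\to X$ be a Galois $\Gamma$-covering of a compact K\"ahler manifold of dimension $n$. A \emph{meromorphic fibration} is a dominant meromorphic map $g:X\dashrightarrow B$ to a compact complex manifold, which becomes a holomorphic map $g_0:X_0\to B$ with connected fibres on a smooth modification $X_0$ of $X$. We allow $B$ to be a point, and we allow $g$ to be the identity.

Recall that $\pi_1(X_0)=\pi_1(X)$. We denote by $\Lambda_g\subseteq\Gamma$ the image of the fundamental group of a general fibre of $g_0$. Let $B^0$ be the Zariski open set over which $g_0$ is smooth. The homotopy sequence of the fibration over $B^0$, together with the surjectivity of $\pi_1(g_0^{-1}(B^0))\to\pi_1(X_0)$, shows that $\Lambda_g$ is normal in $\Gamma$.

Special fibres can have infinite image in $\Gamma/\Lambda_g$, so that $M$ need not map to a branched covering of $B$. The next proposition removes this difficulty by changing the model.

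\begin{proposition}\label{prop base}
Let $g:X\dashrightarrow B$ be a meromorphic fibration with $\dim B\le2$, and put $Q=\Gamma/\Lambda_g$. There exist
\begin{itemize}
\item a $Q$-manifold $N$, with effective action and with $N/Q$ bimeromorphic to $B$,
\item a K\"ahler modification $X'\to X$, with induced $\Gamma$-covering $M'\to X'$,
\item a surjective equivariant holomorphic map $M'\to N$,
\end{itemize}
such that the induced map $X'\to N/Q$ is a holomorphic model of $g$.
\end{proposition}
\begin{proof}
By the flattening theorem \cite{Hi}, followed by normalisation, $g$ has a holomorphic model $g_1:X_1\to B_1$ with $X_1$ normal, $B_1$ smooth, and all fibres connected of dimension $n-\dim B$. We can assume that $X_1$ dominates $X_0$ and that $g_1$ coincides with $g_0$ over a dense Zariski open set. Let $Y\to X_1$ be the pullback of the Galois $Q$-covering $M/\Lambda_g\to X$.

We claim that every $b\in B_1$ has a connected neighbourhood $U$ such that $\pi_1(g_1^{-1}(U))$ has finite image in $Q$. Take a point $x\in g_1^{-1}(b)$. Since the fibres are equidimensional, $n-\dim B$ suitable holomorphic functions near $x$ cut out an analytic set $T$ which is finite and surjective over a small connected neighbourhood $U$ of $b$. We may assume that $T$ lies in an open set over which $Y\to X_1$ is trivial.

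Let $U^0\subseteq U$ be the complement of a proper analytic subset, chosen so that over $U^0$ the map $g_1$ is smooth and $T$ is unramified. By the definition of $\Lambda_g$, the homomorphism $\pi_1(g_1^{-1}(U^0))\to Q$ factors through $\pi_1(U^0)$. It is trivial on the finite index subgroup of $\pi_1(U^0)$ given by a component of $T\cap g_1^{-1}(U^0)$, and so its image is finite. Since $X_1$ is normal, $\pi_1(g_1^{-1}(U^0))$ surjects onto $\pi_1(g_1^{-1}(U))$. This proves the claim.

By the claim, each connected component of the preimage of $U$ in $Y$ is proper over $U$. The Stein factorisations of these proper maps glue to
\[
Y\longrightarrow N_1\longrightarrow B_1,
\]
where $N_1$ is the normal complex space of the connected components of the fibres of $Y\to B_1$. The map $Y\to N_1$ is proper, surjective and equivariant. Hence $Q$ acts properly and cocompactly on $N_1$, and $N_1/Q=B_1$. The action is free over a general point of $B_1$.

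Let $N\to N_1$ be the minimal resolution, which is the identity if $\dim B\le1$. By its uniqueness the action of $Q$ lifts to $N$, and $S=N/Q$ is a modification of $B_1$. By Hironaka's theorem there is a composition $X'\to X$ of blow-ups with smooth centres such that $X'$ maps holomorphically to both $X_1$ and $S$. The manifold $X'$ is K\"ahler.

The map $N\to N_1\times_{B_1}S$ is proper, has discrete fibres and is generically injective. So it is the normalisation of its image. The manifold $M'/\Lambda_g$ maps dominantly to this image, and therefore the map lifts to $N$. The lift is equivariant, it is proper, and its image is dense. Hence it is surjective, and we compose it with $M'\to M'/\Lambda_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fibration}]
Among the meromorphic fibrations $g:X\dashrightarrow B$ with $\Lambda_g$ amenable, choose one for which $m=\dim B$ is minimal. By assumption $m\le2$. Let $Q$, $N$ and $M'\to N$ be given by Proposition \ref{prop base}. We claim that, possibly after blowing down $N$ equivariantly,
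\begin{equation}\label{eq claim}
(0,q)\in Z_0(N)\quad\text{for some }q.
\end{equation}
If $m=0$, then $N$ is a point and \eqref{eq claim} is clear. If $m>0$, then $Q$ is not amenable. Otherwise $\Gamma$ would be amenable, being an extension of amenable groups, and the constant map would contradict the minimality of $m$.

If $m=1$, then $Q$ is a quotient of the fundamental group of the orbifold curve $N/Q$. As $Q$ is not virtually abelian, this orbifold has negative Euler characteristic. Thus $\td(N/Q)<0$, and \eqref{eq claim} follows from Theorem \ref{thm index}.

If $m=2$, the surface $S=N/Q$ is the image of a compact K\"ahler manifold, and so is bimeromorphic to a K\"ahler surface. We apply Proposition \ref{prop surfaces}, and compose $M'\to N$ with the blow-down. Case b) has just been excluded.

Suppose that case c) holds. Let $g'$ be the composition of $X'\to S$ with $h$; it is a fibration over a curve. Take a general fibre $F'$ of $g'$, lying over the fibre $G$ of $h$. Each connected component of the preimage of $F'$ in $M'/\Lambda_g$ is mapped into a connected component of $\pi^{-1}(G)$. Hence the image of $\Lambda_{g'}$ in $Q$ stabilises such a component, and is virtually abelian. It follows that $\Lambda_{g'}$ is amenable, against the minimality of $m$. We are therefore in case a), and Theorem \ref{thm index} gives \eqref{eq claim}.

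Now we apply Theorem \ref{thm ascent} to $M'\to N$, obtaining $(0,q)\in Z(M')$. The first point of the theorem follows from Proposition \ref{prop modification} a). If $\Gamma$ has no infinite amenable normal subgroup, then $\Lambda_g$ is finite, and Theorem \ref{thm ascent} gives $(0,q)\in Z_0(M')$. The second point follows from Proposition \ref{prop modification} b).
\end{proof}

\section{K\"ahler threefolds}\label{sec threefolds}
We recall the facts from classification theory which we need.
\begin{enumerate}[label=(T\arabic*)]
\item Every compact K\"ahler manifold $X$ has a meromorphic fibration, its \emph{core}, whose very general fibres are special in the sense of Campana. The base has the same dimension as $X$ only if $X$ is of general type \cite{C04a}.
\item A special compact K\"ahler manifold of dimension at most three has virtually abelian fundamental group \cite{C04a,CC}.
\item Let $X$ be a smooth projective threefold of general type with $K_X$ not nef. Then either $X$ is the blow-up of a smooth projective threefold along a smooth curve, or $X$ contains a divisor $E$, isomorphic to $\PP^2$ or to a normal quadric surface, such that $\OO_E(-E)$ is ample \cite{Mo}.
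\item If $X$ is a smooth projective threefold with $K_X$ nef, then $3K_X\cdot c_2(X)\ge K_X^3$ \cite{Mi}.
\end{enumerate}

\begin{proposition}\label{prop general type}
Let $M\to X$ be a Galois $\Gamma$-covering of a compact K\"ahler threefold of general type. Then $Z_0(M)$ is non-empty.
\end{proposition}
\begin{proof}
The manifold $X$ is K\"ahler and Moishezon, hence projective. We argue by induction on its Picard number.

If $K_X$ is nef, then $K_X^3>0$, and (T4) gives
\[
\td(X)=-\frac{K_X\cdot c_2(X)}{24}\le-\frac{K_X^3}{72}<0.
\]
We conclude by Theorem \ref{thm index}. If $K_X$ is not nef, there are the two cases of (T3).

Suppose that $X$ is the blow-up of a smooth projective threefold $X_1$. Then $X_1$ is of general type and has smaller Picard number. Since $\pi_1(X)=\pi_1(X_1)$, the covering $M$ is the pullback of a Galois $\Gamma$-covering $M_1\to X_1$. By the induction hypothesis, and by Theorem \ref{thm ascent} with $\Lambda$ trivial, we get $\emptyset\ne Z_0(M_1)\subseteq Z_0(M)$.

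Suppose now that $X$ contains a divisor $E$ as in (T3). It is simply connected, so it has a simply connected open neighbourhood $U$, which we identify with an open subset of $M$. Choose a Hermitian metric on $\OO_X(E)$ for which the canonical section has norm one outside a compact subset of $U$. Its Chern form $u$ is a closed $(1,1)$-form with compact support in $U$. We regard $u$ as a form on $M$ and set $v=u\wedge\omega$. Then
\[
\int_Mu\wedge v=\int_Ec_1(\OO_E(E))\wedge\omega<0,
\]
and Lemma \ref{lemma criterion} b) gives $(1,1)\in Z_0(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
If $\dim X\le2$, we apply Theorem \ref{thm fibration} to the identity map of $X$. If $X$ is a threefold of general type, all three points follow from Proposition \ref{prop general type}.

Let $X$ be a threefold which is not of general type. By (T1), the base of its core has dimension at most two. All smooth fibres are diffeomorphic, so by (T2) the general fibre has virtually abelian fundamental group. Its image in $\Gamma$ is amenable, and Theorem \ref{thm fibration} applies. Since $\Delta_d=2\Delta_\delbar$, and $L^2$ holomorphic forms on a complete K\"ahler manifold are harmonic, the first two points follow.
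\end{proof}

The $L^2$-acyclicity of the universal covering of a closed manifold is a homotopy invariant \cite[Chapters 2 and 12]{Lu}. We therefore obtain a topological restriction on K\"ahler threefolds.

\begin{corollary}
A closed manifold of real dimension six with $L^2$-acyclic universal covering is not homotopy equivalent to a compact K\"ahler manifold.
\end{corollary}

\begin{remark}
The proof for threefolds which are not of general type uses only that the core has base of dimension at most two and fibres of dimension at most three. So the conclusions of Theorem \ref{thm fibration} also hold for all Galois coverings of compact K\"ahler manifolds of dimension four or five whose core has these two properties.
\end{remark}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}
\section{Final remarks and open questions}\label{sec questions}

\subsection{The first row in dimension three}\,\\
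In the last case of Proposition \ref{prop general type} the harmonic form has bidegree $(1,1)$, and the argument is not bimeromorphically invariant. One cannot use the Todd genus instead, since there are threefolds of general type and maximal Albanese dimension with $\chi(X,\OO_X)=0$ \cite{EL}.

\emph{Does $Z(M)$ contain a pair $(0,q)$ for every Galois covering of a compact K\"ahler threefold?}

\subsection{Higher dimensions}\,\\
Our argument meets two obstacles in dimension four. The first is to extend Proposition \ref{prop surfaces} to orbifold bases of dimension three. The second concerns manifolds of general type. If a Galois covering of a fourfold is $L^2$-acyclic, the vanishing of all the numbers $\chi(X,\Omega^p_X)$ gives
\[
c_4=0,\qquad c_1c_3=0,\qquad c_1^4=4c_1^2c_2+3c_2^2.
\]
We do not know whether these relations can hold when $K_X$ is ample.

\emph{Is there a compact K\"ahler manifold, of any dimension, with an $L^2$-acyclic Galois covering?}

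\end{document}
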